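\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Sco}[Th]{Scholium}
\newtheorem{Def}[Th]{Definition}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\widetilde{\mathcal U}}
\newcommand{\X}{\mathfrak X}
\newcommand{\Cl}{\widetilde{\mathcal C\ell}}
\newcommand{\W}{W\!K}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
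\newcommand{\Nm}{\mathrm N}
\newcommand{\wi}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\Large\bf Étale wild kernels and logarithmic classes of the second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
Let $L$ be a number field with $q>1$ roots of unity of $\ell$-power order and procyclic cyclotomic $\ell$-tower. Jaulent and Michel identified its étale wild kernels $\W_{2i}(L)$ modulo $q$ with its logarithmic class group modulo $q$. We describe them modulo $q^2$, and in fact modulo $w_iw_{i+1}$ (the $\ell$-part of $i(i+1)q^2$ if $q>2$), using only the logarithmic arithmetic and the Hilbert symbols of $L$. We prove that this modulus is optimal for every $\ell$, $q$ and $i$.

\medskip\noindent
{\bf Résumé.} L'arithmétique logarithmique et les symboles de Hilbert de $L$ déterminent explicitement $\W_{2i}(L)$ modulo $w_iw_{i+1}$, donc modulo $q^2$. Cette précision est optimale.}

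\section*{Introduction}

The étale wild kernels $\W_{2i}(L)$ of a number field, studied by Schneider \cite{Sc}, are localization kernels in the cohomology of $\Zl(i+1)$. For $i=1$ one obtains the $\ell$-part of the wild kernel of $K_2$. These groups are hard to compute, whereas Jaulent's logarithmic class group $\Cl_L$ \cite{J2} is given by class field theory. This explains the interest of the isomorphism
$$\W_{2i}(L)/q\ \simeq\ \mu_q^{\otimes i}\otimes\Cl_L,$$
in which $q$ is the number of $\ell$-primary roots of unity of $L$. It is due to Jaulent and to Jaulent--Soriano \cite{J1,JS} for $i=1$, and to Jaulent--Michel \cite[Th.~3]{JM} for all $i\in\Z$, when the cyclotomic tower is procyclic (see also \cite{J3}, and \cite{JPPS} for $K_2$ in the non-procyclic case). Their proof works unchanged modulo the order $w_i$ of $H^0(L,\Q_\ell/\Zl(i))$. Apart from formulas for special fields, such as those of \cite{Qi}, the descriptions known to us go further only by adjoining more roots of unity.

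This paper determines how much can be seen without leaving $L$. We define a group $\Cl{}^\sharp_L$ from the $S$-units of $L$, their local images and the Hilbert symbols of order $q$, and we show that it gives $\W_{2i}(L)$ \emph{modulo $w_iw_{i+1}$} (Theorem \ref{main}). This modulus is always a multiple of $q^2$. Concretely, there are two explicit matrices $A\equiv B \pmod q$, independent of $i$, such that for odd $\ell$
$$\W_{2i}(L)\ \simeq\ \Coker\big((i+1)A-iB\big)\qquad\text{modulo } i(i+1)q^2 .$$
We then prove that \emph{the modulus cannot be increased}. For every $\ell$, $q$ and $i\ne0,-1$, two fields can have the same logarithmic arithmetic and the same Hilbert symbols, at all places and to any prescribed finite precision, while their wild kernels differ modulo $\ell w_iw_{i+1}$. For regular $\ell$, the congruence modulo $w_iw_{i+1}$ is the only relation between the wild kernels of two such fields (Theorem \ref{opt} and Corollary \ref{optcor}). No conjecture is used. For $\ell=2$ we keep the procyclicity hypothesis of \cite{JM}.

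The first result comes from gluing class field theory, which computes the twist $i=0$, to Kummer theory, which computes the twist $i=-1$. Nothing is lost in the gluing because locally cyclotomic extensions embed in larger cyclic ones, an observation of Bertrandias and Payan \cite{BP}. The second result takes more work. We find a normal form for the arithmetic of certain fields, and then construct fields in normal form with prescribed Iwasawa modules.

Several earlier works are related to ours. The dependence on the twist has been studied for Tate kernels by Greenberg, Vauclair and Hutchinson \cite{G2,Va,Hu}. Lipnowski, Sawin and Tsimerman \cite{LST} showed that roots of unity endow class groups with bilinear invariants, akin to the symbols in Corollary \ref{quad}. Our notion of equivalence refines the Hilbert symbol equivalence of \cite{PSCL,CS}, and the appendix adapts their extension argument. Prescribing class groups and Iwasawa modules by genus theory goes back to Yahagi \cite{Ya} and Ozaki \cite{Oz}. The additional task here is to control the units and their symbols at the same time.

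\section{Logarithmic classes of the second order}

The prime $\ell$ is fixed. Modules are written additively, and $M/a$ stands for $M/aM$.

\subsection{The cyclotomic setting}

Let $L\subset\overline\Q$ be a number field containing $\mu_\ell$, and put $L^c=L(\mu_{\ell^\infty})$. We assume that $\Gamma=\Gal(L^c/L)$ is procyclic, which is automatic if $\mu_{2\ell}\subset L$. Then $\Gamma$ is an open subgroup of $\Zl^\times$ isomorphic to $\Zl$, and $L$ is totally imaginary. Fix a generator $\gamma$ of $\Gamma$, acting on $\T=\varprojlim\mu_{\ell^n}$ by $u\in\Zl^\times$. Let $w_j$ be the $\ell$-part of $u^j-1$, with $w_0=0$, and put
$$q=\ell^r=w_1,\qquad m_i=w_iw_{i+1}.$$
Then $q^2\mid m_i$, and $m_i\Zl=i(i+1)q^2\Zl$ if $q>2$. When convenient we identify $\T$ with $\Zl$ by a fixed generator, whose image in $\mu_q$ is written $\zeta$.

Let $\Lambda=\Zl[[\Gamma]]$, with maximal ideal $\m$. Let $\C_L$ be the Galois group of the maximal abelian pro-$\ell$-extension of $L^c$ in which every place splits. At tame places (those prime to $\ell$) it is enough to ask that the extension be unramified. As in \cite{Sc,JM}, for $i\in\Z$,
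$$\W_{2i}(L)=(\T^{\otimes i}\otimes\C_L)_\Gamma\simeq\C_L/(\gamma-u^{-i}).$$
More generally, if $F(\mu_{\ell^\infty})=L^c$ is procyclic over $F$, then $\W_{2i}(F)=(\T^{\otimes i}\otimes\C_L)_{\Gal(L^c/F)}$.

\subsection{Logarithmic arithmetic}

For a finite place $\p$ let $\R_\p=\varprojlim L_\p^\times/\ell^n$. The local Artin symbol $[y]$ of $y\in\R_\p$ acts on $L^c$ as $\gamma^{\delta_\p(y)}$ for some $\delta_\p(y)\in\Zl$. The kernel $\U_\p$ of $\delta_\p$ is the group of \emph{logarithmic units}; it contains the roots of unity. We write $\delta_\p=\deg\p\cdot\wi v_\p$, where the \emph{logarithmic valuation} $\wi v_\p$ maps onto $\Zl$. We take for $\wi v_\p$ the usual valuation if $\p$ is tame, so that $\Nm\p=u^{\deg\p}$, and for $\deg\p$ a power of $\ell$ otherwise. The Hilbert symbol
$$h_\p(y,x)=(\sqrt[q]x\,)^{[y]-1}\in\mu_q=\T/q$$
is skew-symmetric and perfect on $\R_\p/q$, and
\begin{equation}\label{hilb}
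h_\p(y,y)=h_\p(y,-1),\qquad h_\p(y,\zeta)=\tfrac{u-1}{q}\,\delta_\p(y).
\end{equation}

A finite set $S$ of finite places is \emph{admissible} if it contains the $\ell$-adic places and the $S$-class number is prime to $\ell$. For such an $S$, let $\E_S$ be the group of $S$-units tensored with $\Zl$, let $\R_S=\bigoplus_{\p\in S}\R_\p$, and let $G_S=\Coker(\E_S\to\R_S)$. This is the Galois group of the maximal abelian pro-$\ell$-extension of $L$ unramified outside $S$. By reciprocity, $\delta=\sum\delta_\p$ is defined on $G_S$ and $h=\sum h_\p$ is defined on $G_S\times\E_S$. Let $\wi G_S$ be the kernel of $\delta$. The logarithmic class group is
$$\Cl_L=\Coker\Big(\bigoplus_{\p\in S}\U_\p\to\wi G_S\Big)\simeq\C_L/(\gamma-1).$$

\begin{Lem}\label{hasse}
Let $S$ be admissible and $q'\mid q$. An element of $\E_S$ divisible by $q'$ in $\R_S$ is divisible by $q'$ in $\E_S$. The $q$-torsion of $\wi G_S$ has trivial image in $\Cl_L$.
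\end{Lem}

\begin{proof}
A $q'$-th root of such an element generates an unramified abelian $\ell$-extension split at $S$, which must be trivial. If now $y\in\R_S$ and $qy=x\in\E_S$, then $x=qx'$ with $x'\in\E_S$. So $y-x'$ is a family of roots of unity, hence of logarithmic units.
\end{proof}

\subsection{Introduction of the second-order classes}

Put $\Theta=(\gamma-1)(\gamma-u)$. Sending $\gamma$ to $(1,u)$ identifies $\Lambda/\Theta$ with the local ring
$$R=\{(a,b)\in\Zl\times\Zl\mid a\equiv b\bmod q\}.$$
For $n\ge r$, let $R_n$ be the image of $R$ in $\Z/\ell^n\times\Z/\ell^n$.

\begin{Def}
For $S$ admissible and $\p\in S$, consider the $R$-modules
\begin{align*}
\D_S&=\{(g,f)\in\wi G_S\times\Hom(\E_S,\T)\mid f\equiv h(g,\cdot)\bmod q\},\\
\D_\p&=\{(y,f)\in\U_\p\times\Hom(\R_\p,\T)\mid f\equiv h_\p(y,\cdot)\bmod q\},
\end{align*}
on which $R$ acts componentwise. The group of logarithmic classes of the second order is
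$$\Cl{}^\sharp_L=\Coker\Big(\bigoplus_{\p\in S}\D_\p\to\D_S\Big).$$
\end{Def}

Theorem \ref{main} will show that it does not depend on $S$.

\begin{Lem}\label{span}
An $R$-submodule of $\D_S$ (or of $\D_\p$) which projects onto both factors of the ambient product is the whole module.
\end{Lem}

\begin{proof}
Modulo the submodule, any element is of the form $(0,qf)$. The submodule contains some $(g,f)$, and $(0,qf)=(0,q)\cdot(g,f)$.
\end{proof}

\section{The second-order isomorphism and its applications}

\begin{Th}\label{main}
Let $L$ be a number field containing $\mu_\ell$, with procyclic cyclotomic $\ell$-tower. There is a canonical isomorphism $\C_L/\Theta\simeq\Cl{}^\sharp_L$. Hence, for every $i\in\Z$, there is a canonical isomorphism
$$\W_{2i}(L)/w_iw_{i+1}\ \simeq\ \big(\T^{\otimes i}\otimes\Cl{}^\sharp_L\big)_\Gamma.\eqno(\star)$$
If $L/F$ is Galois and $S$ is stable, these isomorphisms are $\Gal(L^c/F)$-equivariant.
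\end{Th}

\begin{proof}
Let $\X_S$ be the Galois group of the maximal abelian pro-$\ell$-extension of $L^c$ unramified outside $S$. Class field theory gives $\X_S/(\gamma-1)=\wi G_S$. Since $H^1(\Gamma,\mu_{\ell^\infty})=H^2(\Gamma,\mu_{\ell^\infty})=0$ and $S$ is admissible, Kummer theory gives
$$\Hom_\Gamma(\X_S,\mu_{\ell^\infty})=H^1(\mathcal O_{L,S},\mu_{\ell^\infty})=\E_S\otimes\Q_\ell/\Zl,$$
that is, $\X_S/(\gamma-u)=\Hom(\E_S,\T)$. If $\sigma\in\X_S$ has images $g$ and $f$ in these two quotients, then $h(g,x)$ and $f(x)\bmod q$ both describe its action on $\sqrt[q]x$. So we have a $\Lambda$-linear map $\X_S\to\D_S$. It is onto by Lemma \ref{span}, and its kernel is
$$\mathfrak N=(\gamma-1)\X_S\cap(\gamma-u)\X_S .$$

In the same way, the Galois group $\X_\p$ of the maximal abelian pro-$\ell$-extension of $L_\p(\mu_{\ell^\infty})$ maps to $\D_\p$, and onto both factors. By Lemma \ref{span} its image spans $\D_\p$ over $R$. Now $\C_L$ is the quotient of $\X_S$ by the $\Lambda$-span of the images of the $\X_\p$, $\p\in S$. Therefore $\Cl{}^\sharp_L$ is the quotient of $\C_L$ by the image of $\mathfrak N$.

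This image contains $\Theta\C_L$. Conversely, let $z=(\gamma-u)z_1\in\mathfrak N$. The class of $z_1$ in $\wi G_S$ is killed by $1-u$, hence by $q$. By Lemma \ref{hasse}, the image of $z_1$ in $\C_L$ lies in $(\gamma-1)\C_L$. So that of $z$ lies in $\Theta\C_L$, which proves the first assertion.

The second follows because $\Theta(u^{-i})=(u^{-i}-1)(u^{-i}-u)$ generates $m_i\Zl$. All the maps are natural, whence the equivariance.
\end{proof}

\noindent{\it Remark.} As $\Cl{}^\sharp_L/(\gamma-1)=\Cl_L$, reducing $(\star)$ modulo $q$ gives back \cite[Th.~3]{JM}. If $m_i\neq0$ and the right side of $(\star)$ is killed by $m_i/\ell$, then by Nakayama's lemma it is the whole of $\W_{2i}(L)$.

\subsection{The matrix formula}

Choose a basis $(x_j)$ of $\E_S$ modulo torsion, with dual basis $(x_j^*)$. The proof above shows that $h$ identifies $\wi G_S/q=\X_S/(\gamma-1,\gamma-u)$ with $\Hom(\E_S,\Zl)/q$. So there are generators $g_j$ of $\wi G_S$ with $h(g_j,\cdot)\equiv x_j^*$. Next choose generators of each $\U_\p$, $\p\in S$, and list them all as $(y_k)$. For $y_k\in\U_\p$, choose a linear form $f_k:\R_\p\to\Zl$ lifting $h_\p(y_k,\cdot)$. Finally, choose matrices $A$ and $B$ over $\Zl$ such that
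$$y_k=\sum_jA_{jk}\,g_j\ \text{ in }\wi G_S,\qquad B_{jk}=f_k(x_j).$$
Both entries are congruent to $h(y_k,x_j)$ modulo $q$. So $(A,B)$ is a matrix over $R$.

\begin{Th}\label{matrix}
The $R$-module $\Cl{}^\sharp_L$ is the cokernel of $(A,B)$. With $c_i=(u^{-i}-1)/(u-1)$, we have for every $i\in\Z$
$$\W_{2i}(L)/m_i\ \simeq\ \Coker\big(A+c_i(B-A)\big)/m_i .$$
The matrix on the right is congruent to $(i+1)A-iB$ modulo $q^2$, and modulo $m_i$ if $\ell$ is odd.
\end{Th}

\begin{proof}
The $(g_j,x_j^*)$ generate $\D_S$ by Lemma \ref{span}. Their module of relations is $J\times0$, where $J$ is the module of $\Zl$-relations between the $g_j$. The $f_k$ attached to $\p$ generate $\Hom(\R_\p,\Zl)$ modulo $q$, because $\D_\p$ projects onto this group; so they generate it. Hence the corresponding $(y_k,f_k)$ generate $\D_\p$. Since $q\im A\times0=(0+(q,0))\im(A,B)$, it remains to see that $J\subset q\im A$.

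A relation is of the form $q\rho$, because the $g_j$ form a basis of $\wi G_S/q$ over $\Z/q$. Then $\rho$ defines a $q$-torsion element of $\wi G_S$, so $\rho\in\im A+J$ by Lemma \ref{hasse}. Thus $J\subset q\im A+qJ$, and Nakayama's lemma applies.

The ring map $R\to\Zl/m_i$ sending $\gamma$ to $u^{-i}$ is $(a,b)\mapsto a+c_i(b-a)$. This gives the formula. The last assertion follows from
$$(c_i+i)(u-1)=\sum_{k\ge2}\binom{-i}{k}(u-1)^k,\qquad\binom{-i}{k}=\frac{i(i+1)}{k(k-1)}\binom{-i-2}{k-2},$$
since $v_\ell(k(k-1))\le k-2$ when $\ell$ is odd.
\end{proof}

\begin{Sco}\label{level}
For $n\ge r$, all the choices may be made modulo $\ell^n$, the $f_k$ being forms on $\R_\p/\ell^n$ which kill the roots of unity. The resulting pair $(A,B)$ presents $\C_L\otimes_\Lambda R_n$.
\end{Sco}

\begin{proof}
Such choices lift to $\Zl$, since $\U_\p$ and $\wi G_S$ are direct summands of $\R_\p$ and $G_S$.
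\end{proof}

\subsection{Descent and quadratic fields}

To reach a given precision, it is now enough to climb half way up the cyclotomic tower. Indeed, taking coinvariants in $(\star)$ gives:

\begin{Cor}
Let $F$ be a number field with procyclic cyclotomic $\ell$-tower, and let $L=F(\mu_{\ell^s})$ with $s\ge1$. Then $\W_{2i}(F)/\ell^{2s}\simeq(\mu_{\ell^{2s}}^{\otimes i}\otimes\Cl{}^\sharp_L)_{\Gal(L^c/F)}$ for all $i\in\Z$.
\end{Cor}

For $\ell=3$, the $9$-ranks of the wild kernels of $k=\Q(\sqrt D)$ can thus be read in $L=kk^*$, where $k^*=\Q(\sqrt{-3D})$; the $3$-ranks were given in \cite[Cor.~5]{JM}. Here is the simplest case.

\begin{Cor}\label{quad}
Let $k$ be real quadratic, with $3$ inert, class number prime to $3$ and fundamental unit $\epsilon$. Suppose that the $3$-class group of $k^*$ has order $3$. Let it be generated by an ideal $\mathfrak c$ prime to $3$, with $\mathfrak c^3=(a)$. Then $\epsilon$ has a cube root $\eta$ in the $3$-adic completion of $k$. For odd $i$, the group $\W_{2i}(k)/9$ is cyclic, of order $9$ if
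$$(i+1)\Big(\frac{\epsilon}{\mathfrak c}\Big)+i\,h_\fl(a,\eta)=0\quad\text{in }\Z/3,$$
and of order $3$ otherwise. Here $\fl$ is the $3$-adic place of $L$, and $(\frac{\epsilon}{\mathfrak c})$ is the cubic residue symbol in $L$.
\end{Cor}

\begin{proof}
Let $\varphi$ be the character of $k^*$. Since $\C_{\Q(\mu_3)}=0$, only the $\varphi$-component of $\Cl{}_L^\sharp$ contributes. By Kummer theory, the only cubic extension of $L$ of character $\varphi$ unramified outside $3$ is $L(\sqrt[3]\epsilon)$. It therefore comes from the Hilbert class field of $k^*$, so $\fl$ splits in it and $\eta$ exists. It is also the first layer of the anticyclotomic $\Z_3$-extension. Take $S$ stable, and let $\psi:G_S\to\Z_3$ define that extension, with $\psi\equiv h(\cdot,\epsilon)\bmod3$.

By the same uniqueness, the quotient of $\D_S^\varphi$ by the tame $\D_\p$ is a cyclic $R$-module. The map $(g,f)\mapsto(\psi(g),f(\epsilon))$ sends it onto $R$, so is an isomorphism. We have $\psi_\fl(a)=-3\psi(\mathfrak c)$, where $\psi(\mathfrak c)\equiv(\frac\epsilon{\mathfrak c})$ is a unit, and $\psi_\fl\equiv0\bmod 3$. So the $\varphi$-part of $a$ generates $\U_\fl^\varphi\simeq\Z_3$. Hence $\D_\fl^\varphi$ has a generator with image $(-3\psi(\mathfrak c),3f(\eta))$, where $f(\eta)\equiv h_\fl(a,\eta)$. Now specialize as in Theorem \ref{matrix}.
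\end{proof}

\noindent{\it Example.} Take $\zeta=\frac12(-1+\sqrt{-3})$ and $\sqrt{-3D}=\sqrt{-3}\sqrt D$. In the following two cases, reciprocity shows that $h_\fl(a,\eta)$ is the cubic symbol of $a$ modulo $\frac12(25-3\sqrt{77})$ and $\frac12(35+3\sqrt{113})$ respectively.
$$\begin{array}{c|c|c|c|c}
D&\epsilon&a&(\frac\epsilon{\mathfrak c})&h_\fl(a,\eta)\\\hline
77&\frac12(9+\sqrt{77})&\frac12(5+\sqrt{-231})&2&1\\
113&776+73\sqrt{113}&2+\sqrt{-339}&1&1
\end{array}$$
So $\W_2(k)$ has order $3$ for $D=77$, and order divisible by $9$ for $D=113$. This agrees with the Birch--Tate formula, which gives $|K_2(\mathcal O_k)|=48$ and $144$.

\section{Optimality of the modulus}

In this section we fix an open subgroup $\Gamma\simeq\Zl$ of $\Zl^\times$, a generator $\gamma$, and an integer $n\ge r$. The fields to be compared have cyclotomic Galois group $\Gamma$.

\begin{Def}
A local equivalence between finite places $\p$ of $L$ and $\p'$ of $L'$, both tame or both $\ell$-adic, is an isomorphism $\R_\p/\ell^n\to\R_{\p'}/\ell^n$ which fixes $\zeta$ and preserves the subgroup of roots of unity, the Hilbert symbol, and the maps $\wi v$ and $\delta$ modulo $\ell^n$.

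The fields $L$ and $L'$ are $n$-equivalent if there are a bijection $\p\mapsto\p'$ between their finite places, local equivalences at all these places, and an isomorphism $L^\times/\ell^n\to L'^\times/\ell^n$ compatible with all of them.
\end{Def}

We count $2$ among the regular primes.

\begin{Th}\label{opt}
{\rm(i)} If $L$ and $L'$ are $n$-equivalent, then $\C_L\otimes_\Lambda R_n\simeq\C_{L'}\otimes_\Lambda R_n$.

{\rm(ii)} There is a finitely generated $\Lambda$-module $Y$, depending only on $\Gamma$, with the following property. Let $M$ and $M'$ be finite $\Lambda$-modules with $M\otimes_\Lambda R_n\simeq M'\otimes_\Lambda R_n$, and let $\fa$ be an open ideal of $\Lambda$. Then there are $n$-equivalent fields $L$ and $L'$ with
$$\C_L/\fa\simeq(Y\oplus M)/\fa,\qquad\C_{L'}/\fa\simeq(Y\oplus M')/\fa .$$
If $\ell$ is regular, then $Y=0$, and one can have $\C_L\simeq M$ and $\C_{L'}\simeq M'$.
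\end{Th}

\begin{Cor}\label{optcor}
Let $i\ne0,-1$ and $\ell^n\ge m_i$. Any two $n$-equivalent fields have isomorphic groups $\W_{2i}/m_i$, but there are two for which the groups $\W_{2i}/\ell m_i$ have different orders.

If $\ell$ is regular, two finite abelian $\ell$-groups $M$ and $M'$ are the groups $\W_{2i}$ of two $n$-equivalent fields if and only if $M/m_i\simeq M'/m_i$.
\end{Cor}

\begin{proof}
The map $R\to\Z/m_i$ factors through $R_n$, so (i) gives the necessity. Conversely, let $\gamma$ act on $M$ and $M'$ by $u^{-i}$, so that $M/\Theta=M/m_i$, and apply (ii). For the first paragraph take $M=\Z/m_i$, $M'=\Z/\ell m_i$ and $\fa=(\gamma-u^{-i},\ell m_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}\,{\rm(i)}]
A set $S$ containing the $\ell$-adic places is admissible if and only if the valuation map $L^\times/\ell^n\to\bigoplus_{\p\notin S}\Z/\ell^n$ is onto, and its kernel is then $\E_S/\ell^n$. An equivalence therefore transports all the data of Scholium \ref{level}.
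\end{proof}

The rest of the paper proves (ii).

\subsection{A normal form}

Call $L$ \emph{special} if $L^c$ has only one $\ell$-adic place. Let $\fl$ be the $\ell$-adic place of such a field, and write $[L:\Q]=2e$. Then $\deg\fl=1$ and $\U_\fl\simeq\mu_q\oplus\Zl^{2e}$. A decomposition group at $\fl$ splits the extension of $\Gamma$ by $\C_L$. Hence $\C_L/(\gamma-1)$ is the $\ell$-part $\mathcal C\ell'_L$ of the class group of $\mathcal O_L[1/\ell]$.

A \emph{frame} of $L$ is a finite set $T$ of tame places, of degrees divisible by $\ell^n$, such that $S=T\cup\{\fl\}$ is admissible. For $\p\in T$ we have $\Nm\p\equiv1\bmod q\ell^n$. So $\R_\p/\ell^n$ is free of rank $2$ over $\Z/\ell^n$, and $\zeta$ vanishes in it. Put
$$U=(\U_\fl/\mu_q)/\ell^n,\qquad V=U\oplus\R_T/\ell^n,\qquad W=(\E_S/\mu_q)/\ell^n .$$
As $\delta$ vanishes on $\E_S$, we have $\wi v_\fl(\E_S)\equiv0\bmod\ell^n$, so $W$ maps to $V$. A bar will denote reduction modulo $\ell$. The words \emph{isotropic} and \emph{symplectic} refer to the form $h$, which has values in $\Z/q$.

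\begin{Lem}\label{lagr}
The form $h$ is alternating and perfect on $V/q$, and $W$ embeds in $V$ as an isotropic direct summand of half the rank.
\end{Lem}

\begin{proof}
The first assertion follows from \eqref{hilb}, which shows that $U/q=\zeta^\perp/\langle\zeta\rangle$. The ranks of $V$ and $W$ are $2e+2|T|$ and $e+|T|$. The map $\bar W\to\bar V$ is injective by Lemma \ref{hasse}, and $W$ is isotropic by reciprocity.
\end{proof}

Call a frame $T=\{\p_1,\dots,\p_t\}$ \emph{split} if there are symplectic bases $(\alpha_k,\beta_k)_{k\le e}$ of $U$ and $(\pi_j,\xi_j)$ of $\R_{\p_j}/\ell^n$, with $\xi_j$ a unit and $h(\alpha_k,\beta_k)=h(\pi_j,\xi_j)=1$, such that $W$ has a basis of the form
\begin{equation}\label{normal}
\beta_k+\sum_ja_{jk}\pi_j\quad(k\le e),\qquad\quad\xi_j+\sum_kb_{jk}\alpha_k\quad(j\le t).
\end{equation}

\begin{Prop}\label{classif}
Let $L$ and $L'$ be special fields of the same degree, with split frames of the same cardinality. If $\C_L\otimes_\Lambda R_n\simeq\C_{L'}\otimes_\Lambda R_n$, then $L$ and $L'$ are $n$-equivalent.
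\end{Prop}

\begin{proof}
Choose $\pi_0\in\R_\fl$ with $\wi v_\fl(\pi_0)=1$. Identify $U$ with the orthogonal of $\pi_0$ in $\U_\fl/\ell^n$. Then
$$\R_\fl/\ell^n=\langle\zeta,\pi_0\rangle\perp U,\qquad\E_S/\ell^n=\langle\zeta\rangle\oplus W,$$
and by \eqref{hilb} the structure of $\langle\zeta,\pi_0\rangle$ does not depend on the field.

Apply Scholium \ref{level} with the basis \eqref{normal}. For the $g$'s take the $\alpha_k$ and $\pi_j$. For the $y$'s take $\zeta$, $\alpha_k$, $\beta_k$, $\xi_j$, and for the corresponding $f$'s a multiple of $\wi v_\fl$ and the coordinate forms $\beta_k^*$, $-\alpha_k^*$, $-\pi_j^*$. The column of $\zeta$ is zero. The columns of the $\alpha_k$ are the unit vectors of the rows $\alpha_k$. In the remaining rows $\pi_j$, the columns of the $\xi$'s vanish and those of the $\beta$'s form the matrix $-(a,b)$. So $\C_L\otimes R_n$ is the cokernel of the $t\times e$ matrix $(a,b)$ over $R_n$, and likewise for $L'$.

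Over a local ring, two matrices of the same size with isomorphic cokernels are equivalent. Hence
$$a'=\rho_1a\,\sigma_1,\qquad b'=\rho_2\,b\,\sigma_2,$$
with invertible matrices satisfying $\rho_1\equiv\rho_2$ and $\sigma_1\equiv\sigma_2$ modulo $q$. Define $V\to V'$ by letting the matrices
$$\sigma_2^{\top},\qquad\sigma_1^{-1},\qquad\rho_1,\qquad(\rho_2^{\top})^{-1}$$
act on the columns of $\alpha$-, $\beta$-, $\pi$- and $\xi$-coordinates respectively. The congruences show that this map preserves $h$, and the two equalities show that it sends $W$ onto $W'$. It respects $U$, $\R_T/\ell^n$ and the units of the latter. Extend it by $\zeta\mapsto\zeta$ and $\pi_0\mapsto\pi_0'$, and apply Lemma \ref{extend} of the appendix.
\end{proof}

\subsection{Construction of fields in normal form}

\begin{Prop}\label{constr}
Let $K$ be special of degree $2e_0$, and put $t_0=\dim\C_K/\m$. Let $\fa\subset\m$ be an open ideal, and let $\lambda$ be the length of $\Lambda/\fa$. Let $M$ be a $\Lambda/\fa$-module with at most $\nu$ generators and $\nu$ relations. Suppose that
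$$e_0\ge t_0(\lambda+1)+2\nu+1 .$$
Let $s\ge n$ be such that $\ell^s$ and $\gamma^{\ell^s}-1$ lie in $\fa$. Then $K$ has a cyclic extension $L$ of degree $\ell^s$, which is special with the same group $\Gamma$, such that
$$\C_L/\fa\simeq\C_K/\fa\oplus M,$$
and which has a split frame of cardinality $\dim\C_L/\m$.
\end{Prop}

\begin{proof}
Put $t=t_0+\dim M/\m\le t_0+\nu$.

\medskip\noindent{\it Step 1: a free summand.}
The Galois group of the maximal pro-$\ell$-extension of $K$ unramified outside $\ell$ has $e_0+t_0+1$ generators and $t_0$ relations \cite[Ch.~X, \S7]{NSW}. So $\X=\X_{\{\fl\}}$ has a presentation over $\Lambda$ with $e_0+t_0$ generators and $t_0$ relations. Let a star on a module mean that $\gamma$ acts through $u\gamma^{-1}$, and put $X=\X^*/\fa$.

The rows of a presentation matrix of $X$ lie in a module of length $t_0\lambda$. So all but $t_0\lambda$ of them can be cleared by row operations, and $X$ has a free summand of rank $e_0+t_0-t_0\lambda$. After moving at most $t_0$ basis vectors into the complement, the complement maps onto $\C_K^*/\fa$. We then correct the other basis vectors by elements of the complement. This gives
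$$X=X_0\oplus\bigoplus_{k=0}^{\nu+t}(\Lambda/\fa)\,\varepsilon_k,$$
where $X_0$ maps onto $\C_K^*/\fa$ and the $\varepsilon_k$ map to zero. In particular $\varepsilon_0$ comes from an element $\eta$ of the local group $\X_\fl$.

\medskip\noindent{\it Step 2: a duality criterion.}
Let $K_s$ be the $s$-th layer of $K^c/K$, and let $\Omega$ be its maximal abelian extension of exponent $\ell^s$ unramified outside $\ell$. Say that a tame place $\p$ of $K$, with a chosen extension to $\overline\Q$, has \emph{type} $\sigma_\p\in\X$ if its Frobenius agrees with $\sigma_\p$ on $\Omega$. Then $\ell^s\mid\deg\p$. By Chebotarev's theorem every type occurs infinitely often. Let $z_\p$ be the image of $\sigma_\p$ in $X$.

Let $\Sigma$ be a finite set of such places. Let $D$ be a finite $\Lambda$-module killed by $\ell^s$ and by $\gamma^{\ell^s}-1$, and put $D'=\Hom(D,\mu_{\ell^\infty})$. Normalize a generator $\tau_\p$ of tame inertia so that the local pairing of a class $c$ with an unramified class $x$ is $x(\mathrm{Frob}_\p)(c(\tau_\p))$. Let $c_\fl\in H^1(K_\fl,D)$ and $(d_\p)\in D^\Sigma$ be given. By Poitou--Tate duality \cite[(8.6.10)]{NSW}, there is a global class $c$ unramified outside $\Sigma\cup\{\fl\}$, equal to $c_\fl$ at $\fl$ and with $c(\tau_\p)=d_\p$, if and only if
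\begin{equation}\label{PT}
\langle c_\fl,x\rangle_\fl+\sum_{\p\in\Sigma}x(\sigma_\p)(d_\p)=0\qquad\text{for all }x\in H^1(\mathcal O_K[1/\ell],D').
\end{equation}

Let $\C_\Sigma$ be the Galois group of the maximal abelian pro-$\ell$-extension of $K^c$ unramified outside $\Sigma$ and split above $\ell$. The kernel of $\C_\Sigma\to\C_K$ is generated over $\Lambda$ by the $\tau_\p$. The group $\Gamma$ has cohomological dimension $1$ and equals its decomposition group at $\fl$. So the classes $c$ with $c_\fl=0$ form the group $\Hom_\Lambda(\C_\Sigma,D)$. Likewise, the classes $x$ map onto $\Hom_\Gamma(\X,D')$, which is the dual of $X\otimes_\Lambda D$ when $\fa D=0$. For such $D$ we obtain a criterion of Gras--Munnier type \cite{GM}:
\begin{equation}\label{GMc}
\text{some $\Lambda$-map $\C_\Sigma\to D$ sends each $\tau_\p$ to $d_\p$}\iff\sum_{\p\in\Sigma}z_\p\otimes d_\p=0\ \text{ in }X\otimes_\Lambda D .
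\end{equation}

\medskip\noindent{\it Step 3: choice of the ramified places.}
Let $M$ have generators $v_j$ and relations $\sum_j\rho_{jk}v_j=0$ for $1\le k\le\nu$. Choose a set $\Sigma_0$ of places $\mathfrak q_j$ with $z_{\mathfrak q_j}=\sum_k\rho_{jk}\varepsilon_k$. For $\Sigma_0$, the right side of \eqref{GMc} says that the $d_{\mathfrak q_j}$ satisfy the relations of $M$. Taking $D=\C_{\Sigma_0}/\fa$, we see that $v_j\mapsto\tau_{\mathfrak q_j}$ defines a map $M\to\C_{\Sigma_0}/\fa$, with cokernel $\C_K/\fa$. Taking $D=M$, we see that this map has a retraction. Hence
$$\C_{\Sigma_0}/\fa\simeq\C_K/\fa\oplus M .$$

Let $H$ be the maximal elementary abelian $\ell$-extension of $K$ unramified outside $\Sigma_0$ and split at $\fl$. Its Galois group is $\C_{\Sigma_0}/\m$, of dimension $t$. Choose a set $T$ of new places $\p_1,\dots,\p_t$, with $z_{\p_j}\in\varepsilon_{\nu+j}+X_0$, whose Frobenius elements form a basis of $\Gal(H/K)$. This is possible by Chebotarev's theorem in $\Omega H$. Indeed $X_0$ maps onto $\C_K/\m$, and the kernel of $\Gal(H/K)\to\C_K/\m$ is generated by inertia at $\Sigma_0$, which acts trivially on $\Omega$.

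Choose one more place $\p_0$, of type $\eta-\sum_{\p\in\Sigma_0\cup T}\sigma_\p$, and put $\Sigma=\Sigma_0\cup T\cup\{\p_0\}$. In \eqref{GMc}, the coordinate $\varepsilon_0$ forces $d_{\p_0}=0$, and then the coordinate $\varepsilon_{\nu+j}$ forces $d_{\p_j}=0$. Therefore
$$\C_\Sigma/\fa=\C_{\Sigma_0}/\fa .$$

\medskip\noindent{\it Step 4: the field $L$.}
Apply \eqref{PT} with $D=\Z/\ell^s$, all $d_\p=1$, and $c_\fl$ defined by $\langle c_\fl,x\rangle_\fl=-x(\eta)$ for every local class $x$. The condition holds because $\sum_\Sigma\sigma_\p=\eta$. We obtain a character $\chi$. It defines a cyclic extension $L/K$ of degree $\ell^s$, with group $G$, totally ramified at $\Sigma$ and unramified outside $S=\Sigma\cup\{\fl\}$.

Let $(y,f)\in\D_\fl$ be the image of $\eta$. As a character of $\R_\fl$, the local component $\chi_\fl$ is $\pm f$ modulo $\ell^s$. So it kills $\zeta$, and it is $\pm h_\fl(y,\cdot)$ modulo $\ell$. The image of $y$ in $\X/\m$ is that of $\varepsilon_0$, which is nonzero, whereas the global unit $\zeta$ has trivial image. Hence $y\neq0$ in $\bar U$. By Lemma \ref{lagr}, $\chi_\fl$ maps $\U_\fl$ onto $\Z/\ell^s$. Thus $L$ is special, with the same group $\Gamma$. We identify the places of $S$ with the places of $L$ above them.

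\medskip\noindent{\it Step 5: the module $\C_L$.}
Let $\mathcal H/L^c$ be the extension with group $\C_L$. A decomposition group above $\ell$ gives $\Gal(\mathcal H/K^c)=\C_L\rtimes G$. So $(\C_L)_G$ is the group of the largest abelian subextension of $\mathcal H/K^c$ split above $\ell$. By Abhyankar's lemma, an abelian pro-$\ell$-extension of $K^c$ split above $\ell$ lies in $\mathcal H$ if and only if it is unramified outside $\Sigma$ and its inertia groups are killed by $\ell^s$. Hence $(\C_L/\fa)_G=\C_\Sigma/\fa$.

Now $\C_L/\fa$ is a quotient of $\C_L/(\gamma^{\ell^s}-1)=\mathcal C\ell'_{LK_s}$. The places of $LK_s$ above $T$ are fixed by $G$ and have residue degree $1$ over $K$. So their classes generate $(\C_L/\m)_G=\Gal(H/K)$. By Nakayama's lemma they generate $\C_L/\fa$ over $\Lambda[G]$. Therefore $G$ acts trivially, and
$$\C_L/\fa=\C_\Sigma/\fa\simeq\C_K/\fa\oplus M .$$
Moreover $T$ is a basis of $\mathcal C\ell'_L/\ell=\Gal(H/K)$. In particular $T$ is a frame of $L$, and $\Sigma$ is a frame of both $K$ and $L$. It remains to prove that $T$ is split.

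\medskip\noindent{\it Step 6: comparison of $K$ and $L$.}
Let $W_K\subset V_K$ and $W_L\subset V_L$ be attached to the frame $\Sigma$. The extension map $\iota:V_K\to V_L$ and the norm $\Nm$ are adjoint for $h$, and $\Nm\iota=\ell^s=0$. So $\iota V_K$ is isotropic. For $\p\in\Sigma$ choose a uniformizer $\pi_\p$ of $L_\p$ whose $\ell^s$-th power lies in $K_\p$. Let $F_K\subset V_K$ be spanned by the $\Nm\pi_\p=\pm\pi_\p^{\ell^s}$. Then $\iota F_K=0$. We claim that
\begin{equation}\label{claim}
\iota^{-1}(\bar W_L)\subset\bar W_K+\bar F_K .
\end{equation}
The $S$-class number of $L$ is prime to $\ell$, and the idèle class group of $L$ has trivial $\hat H^{-1}(G,\cdot)$. So the local components $\chi_v$ give an exact sequence
$$0\to\E_S(K)/\Nm\E_S(L)\to(\Z/\ell^s)^S\xrightarrow{\ \rm sum\ }\Z/\ell^s\to0 .$$
It splits, so it stays exact modulo $\ell$. Write $\bar\chi_v=h(\theta_v,\cdot)$, with $\theta_v$ in the $v$-component of $\bar V_K$. Then $\Nm\bar W_L$ contains every element of $\bar W_K$ orthogonal to all the $\theta_v$. If $\iota x\in\bar W_L$, then $x$ is orthogonal to $\Nm\bar W_L$, so $x\in\bar W_K+\sum_v\Fl\theta_v$ by Lemma \ref{lagr}. For $\p\in\Sigma$, the element $\theta_\p$ is orthogonal to $\Nm\pi_\p$, so it lies in $\bar F_K$. Finally $\sum_{v\in S}\theta_v\in\bar W_K^\perp=\bar W_K$ by reciprocity. This proves \eqref{claim}.

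\medskip\noindent{\it Step 7: the frame $T$ is split.}
Let $U$, $V$, $W$ and $e$ now refer to $L$ and $T$. Put $\pi_j=\pi_{\p_j}$, and choose units $\xi_j$ with $h(\pi_j,\xi_j)=1$. Let $I\subset V_K$ be the group of units at the places of $\Sigma\setminus T$. The map $\iota$ is bijective on tame units, and $W$ is the projection to $V$ of $W_L\cap(V\oplus\iota I)$.

The quotient $\bar V_K/(\bar U_K+\bar W_K)=\C_\Sigma/\m=\Gal(H/K)$ is generated by $\bar F_K$. So there is a direct summand $P_1$ of $U_K$ with
$$\bar V_K=\bar P_1\oplus(\bar W_K+\bar F_K+\bar I).$$
Put $P_0=\iota P_1$; it is isotropic. It has the following two properties.

(a) \emph{For each $j$, $W$ contains an element of $\xi_j+P_0$.} To see this, decompose $\xi_j$ along $V_K=P_1+W_K+F_K+I$ and apply $\iota$.

(b) \emph{$P_0$ is a direct summand of $U$, and $\bar P_0\cap\bar W=0$.} Indeed, let $p\in\bar P_1$ with $\iota p\in\bar W$. Then $\iota(p+\xi)\in\bar W_L$ for some $\xi\in\bar I$, so $p=0$ by \eqref{claim}.

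Let $W_0\subset W$ consist of the elements whose $\xi$-coordinates vanish. By (a) it is a direct summand of rank $e$. Since $T$ is independent in $\mathcal C\ell'_L/\ell$, all the $\pi$-coordinates of elements of $W$ are divisible by $\ell$. So $W_0$ is the graph of a map $Q\to\langle\pi_1,\dots,\pi_t\rangle$, where $Q$ is a direct summand of $U$ of rank $e$ and $\bar Q=\bar W_0$. As $W_0$ is isotropic, so is $Q$. By (b), $\bar P_0\cap\bar Q=0$.

It follows that $P_0$ lies in an isotropic complement $P$ of $Q$ in $U$. Indeed, working modulo $q$, choose $Q_0\subset Q$ dual to $P_0$. In the symplectic module $(P_0\oplus Q_0)^\perp$, choose a Lagrangian complement of the Lagrangian $Q\cap P_0^\perp$. Lift it to $U$ and add it to $P_0$. Take dual bases $(\alpha_k)$ of $P$ and $(\beta_k)$ of $Q$. Then $W_0$ and the elements in (a) give a basis of the form \eqref{normal}.
\end{proof}

\subsection{The base fields and the end of the proof}

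We need special fields of large degree with $t_0$ bounded. The argument is that of Greenberg \cite{G1}.

\begin{Lem}\label{base}
There is a tower of special fields $K^{(m)}$ with group $\Gamma$ and degrees tending to infinity, such that the maps $\C_{K^{(m+1)}}\to\C_{K^{(m)}}$ are onto and $\dim\C_{K^{(m)}}/\m$ is bounded. If $\ell$ is regular, all the $\C_{K^{(m)}}$ are zero.
\end{Lem}

\begin{proof}
The field $K=\Q(\mu_{\ell^\infty})^\Gamma$ is imaginary. It has a $\Zl^2$-extension $\wi K\supset K^c$ totally ramified above $\ell$. For regular $\ell$ any $\Zl^2$-extension containing $K^c$ will do, as the class number of $K$ is prime to $\ell$. For any odd $\ell$, compose $K^c$ with a $\Zl$-extension on which $\Gal(\Q(\mu_\ell)/\Q)$ acts by the Teichmüller character $\omega$. One exists because $\omega$ is odd. The compositum is totally ramified, because the inertia group is the sum of its isotypic components and the $\omega$-component of the $\ell$-class group of $K$ is trivial \cite[Prop.~6.16 and 13.22]{Wa}.

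Let $\mathcal G=\Gal(\wi K/K)$ and $\Delta_0=\Gal(\wi K/K^c)$. Let $Z$ be the Galois group of the maximal unramified abelian pro-$\ell$-extension of $\wi K$. Only one place ramifies in $\wi K/K$, and totally. So for every closed subgroup $\Delta$ of $\mathcal G$, the coinvariants $Z_\Delta$ form the corresponding group for $\wi K^\Delta$. In particular $Z$ is finitely generated over $\Zl[[\mathcal G]]$, and $Z=0$ if $\ell$ is regular.

By the theorem of Ferrero and Washington \cite{FW}, $(Z/\ell)_{\Delta_0}$ is finite. So $Z/\ell$ is a torsion $\Fl[[\mathcal G]]$-module, and its support contains only finitely many primes of height one. The infinitely many complements $\Delta$ of $\Delta_0$ have distinct augmentation ideals, all prime of height one. Hence $(Z/\ell)_\Delta$ is finite for some complement $\Delta$. The layers $K^{(m)}$ of $\wi K^\Delta/K$ have the required properties.
\end{proof}

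\begin{proof}[Proof of Theorem \ref{opt}\,{\rm(ii)}]
Put $Y=\varprojlim\C_{K^{(m)}}$, which is finitely generated by Lemma \ref{base}. Let $\mathfrak b$ be the annihilator of $M\oplus M'$. We may shrink $\fa$ so that it lies in $\m\mathfrak b$ and in the kernel of $\Lambda\to R_n$. For $m$ large, $K=K^{(m)}$ satisfies $\C_K/\fa=Y/\fa$, and Proposition \ref{constr} applies to both $M$ and $M'$ with the same $s$. The resulting fields $L$ and $L'$ have the required modules. They satisfy the hypotheses of Proposition \ref{classif}, so they are $n$-equivalent. If $Y=0$, then $\mathfrak b\C_L\subset\fa\C_L\subset\m\mathfrak b\C_L$. Hence $\mathfrak b\C_L=0$ and $\C_L\simeq M$. The same holds for $L'$.
\end{proof}

\section*{Appendix: extension of a partial equivalence}

\begin{Lem}\label{extend}
Let $S$ and $S'$ be admissible sets for $L$ and $L'$, with tame parts $T$ and $T'$. Suppose given:
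\begin{itemize}
\item a bijection between the $\ell$-adic places, with local equivalences;
\item an isomorphism $\R_T/\ell^n\to\R_{T'}/\ell^n$ preserving $\sum_Th_\p$, $\sum_T\delta_\p$ and the subgroup of units;
\item an isomorphism $\E_S/\ell^n\to\E_{S'}/\ell^n$ which fixes $\zeta$ and is compatible with these maps.
\end{itemize}
Then $L$ and $L'$ are $n$-equivalent.
\end{Lem}

\begin{proof}
Write $\phi$ for all these maps, and for the induced isomorphism $G_S/\ell^n\to G_{S'}/\ell^n$. We first show that any place $\p\notin S$ can be added, by means of a local equivalence with some $\p'\notin S'$.

Choose $S$-units $x_j$ forming a basis of $\E_S$ modulo torsion, and $S'$-units $x'_j$ representing the $\phi(x_j)$. The latter form a basis of $\E_{S'}$ modulo torsion. Fix $\ell^n$-th roots of all of them. For $\sigma\in\Gal(\overline\Q/L)$, let $g(\sigma)$ be its image in $G_S/\ell^n$, and put $c_j(\sigma)=(\sqrt[\ell^n]{x_j}\,)^{\sigma-1}\in\Z/\ell^n$. Then $c_j\equiv h(g,x_j)\bmod q$. Conversely, every system $(g,(c_j))$ satisfying these congruences occurs. Indeed, choose $\sigma$ with the right $g$, and correct it by an element of $\X_S$ with image $(0,qf)$ in $\D_S$. The same holds for $L'$.

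Let $\sigma$ be a Frobenius element at $\p$. By Chebotarev's theorem, some $\p'\notin S'$ has a Frobenius element $\sigma'$ with $g(\sigma')=\phi(g(\sigma))$ and $c_j(\sigma')=c_j(\sigma)$. Applying $\delta$ gives $\deg\p\equiv\deg\p'\bmod\ell^n$, so $\Nm\p\equiv\Nm\p'\bmod q\ell^n$.

Choose $\varpi\in\E_{S\cup\{\p\}}$ of valuation $1$ at $\p$, with image $y$ in $\R_S/\ell^n$. Then $g(\sigma)$ is the class of $-y$. So we can choose the analogous element $\varpi'$ with image $\phi(y)$.

The map $\xi\mapsto(\sqrt[\ell^n]\xi\,)^{\sigma-1}$ identifies the units of $\R_\p/\ell^n$ with $\Z/(\ell^n,\Nm\p-1)$. It sends $x_j$ to $c_j(\sigma)$ and $\zeta$ to $(\Nm\p-1)/q$, and it reduces to $h_\p(\varpi,\cdot)$ modulo $q$. Match the units at $\p$ and $\p'$ through these identifications, and send $\varpi$ to $\varpi'$ both locally and globally. By \eqref{hilb} this is a local equivalence, and it is compatible with the extended global map.

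Now add in this way a set $T_1$, disjoint from $T$, such that $S_1=(S\setminus T)\cup T_1$ is admissible. The valuation map $\E_{S\cup T_1}/\ell^n\to(\Z/\ell^n)^T$ is then onto, with kernel $\E_{S_1}/\ell^n$. As $\phi$ respects the units of $\R_T/\ell^n$, the same holds for $L'$, and $S_1'$ is admissible. We may therefore discard $T$ and $T'$, and only local equivalences remain.

Finally, enumerate the places of both fields, and add alternately the first missing place of $L$ and of $L'$. Since $L^\times/\ell^n$ is the union of the $\E_S/\ell^n$, the limit is an $n$-equivalence.
\end{proof}

{\small
\begin{thebibliography}{PSCL}

\bibitem[BP]{BP} F. Bertrandias, J.-J. Payan, \emph{$\Gamma$-extensions et invariants cyclotomiques}, Ann. Sci. École Norm. Sup. {\bf 5} (1972), 517--543.

\bibitem[CS]{CS} A. Czoga{\l}a, A. S{\l}adek, \emph{Higher degree Hilbert symbol equivalence of number fields II}, J. Number Theory {\bf 72} (1998), 363--376.

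\bibitem[FW]{FW} B. Ferrero, L. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. {\bf 109} (1979), 377--395.

\bibitem[GM]{GM} G. Gras, A. Munnier, \emph{Extensions cycliques $T$-totalement ramifiées}, Publ. Math. Besançon (1998).

\bibitem[G1]{G1} R. Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. {\bf 95} (1973), 204--214.

\bibitem[G2]{G2} R. Greenberg, \emph{A note on $K_2$ and the theory of $\Z_p$-extensions}, Amer. J. Math. {\bf 100} (1978), 1235--1245.

\bibitem[Hu]{Hu} K. Hutchinson, \emph{Tate kernels, étale $K$-theory and the Gross kernel}, arXiv:1709.06465.

\bibitem[J1]{J1} J.-F. Jaulent, \emph{Sur le noyau sauvage des corps de nombres}, Acta Arith. {\bf 67} (1994), 335--348.

\bibitem[J2]{J2} J.-F. Jaulent, \emph{Classes logarithmiques des corps de nombres}, J. Théor. Nombres Bordeaux {\bf 6} (1994), 301--325.

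\bibitem[J3]{J3} J.-F. Jaulent, \emph{Sur les normes cyclotomiques et les conjectures de Leopoldt et de Gross-Kuz'min}, arXiv:1509.02743.

\bibitem[JM]{JM} J.-F. Jaulent, A. Michel, \emph{Approche logarithmique des noyaux étales sauvages des corps de nombres}, J. Number Theory {\bf 120} (2006), 72--91; arXiv:0801.0919.

\bibitem[JPPS]{JPPS} J.-F. Jaulent, S. Pauli, M. Pohst, F. Soriano-Gafiuk, \emph{Computation of 2-groups of positive classes of exceptional number fields}, arXiv:0801.1367.

\bibitem[JS]{JS} J.-F. Jaulent, F. Soriano-Gafiuk, \emph{Sur le noyau sauvage des corps de nombres et le groupe des classes logarithmiques}, Math. Z. {\bf 238} (2001), 335--354.

\bibitem[LST]{LST} M. Lipnowski, W. Sawin, J. Tsimerman, \emph{Cohen--Lenstra heuristics and bilinear pairings in the presence of roots of unity}, arXiv:2007.12533.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

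\bibitem[Oz]{Oz} M. Ozaki, \emph{Construction of $\Z_p$-extensions with prescribed Iwasawa modules}, J. Math. Soc. Japan {\bf 56} (2004), 787--801.

\bibitem[PSCL]{PSCL} R. Perlis, K. Szymiczek, P. E. Conner, R. Litherland, \emph{Matching Witts with global fields}, Contemp. Math. {\bf 155} (1994), 365--387.

\bibitem[Qi]{Qi} H. Qin, \emph{The 4-rank of $K_2O_F$ for real quadratic fields $F$}, Acta Arith. {\bf 72} (1995), 323--333.

\bibitem[Sc]{Sc} P. Schneider, \emph{Über gewisse Galoiscohomologiegruppen}, Math. Z. {\bf 168} (1979), 181--205.

\bibitem[Va]{Va} D. Vauclair, \emph{Noyaux de Tate et capitulation}, J. Number Theory {\bf 128} (2008), 619--638.

\bibitem[Wa]{Wa} L. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem[Ya]{Ya} O. Yahagi, \emph{Construction of number fields with prescribed $l$-class groups}, Tokyo J. Math. {\bf 1} (1978), 275--283.

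\end{thebibliography}}

\end{document}
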